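# The Optimal Trade-Off between Comparisons, Scanned Elements and Write Accesses in Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaroslavskiy's dual-pivot Quicksort compares fewer keys and scans fewer array elements than classic Quicksort, but it writes more. Many partitioning methods have since been analyzed in these three measures, each striking a different balance. How good a balance is possible has remained open.

We answer this question for all algorithms that reach memory through $h$ sequentially moving pointers and hold a constant number of keys in registers. On a random permutation, such algorithms can approach $c\,n\lg n$ comparisons, $s\,n\lg n$ scanned elements and $w\,n\lg n$ write accesses if and only if
$$c\ge1\qquad\text{and}\qquad s\,H_h\bigl(\min\{w/s,\,1-1/h\}\bigr)\ge1,$$
where $H_h$ is the $h$-ary entropy function in bits. The lower bound allows extra memory, copying of keys and unlimited bookkeeping. The upper bound comes from a multi-pivot Quicksort whose partitioning method is built from covering codes.

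In particular, saving comparisons need not cost data movement. Classic Quicksort is suboptimal as soon as writes have positive cost, even with perfect pivots and only two pointers. We also show that two random pivots suffice to beat one in all three measures at once.

## 1 Introduction

Since Hoare [1962], Quicksort has been judged by counting its elementary operations. For the classic algorithm, these counts are known in great detail [Sedgewick 1977; Knuth 1998]. On average it makes about $2n\ln n$ comparisons and $\frac23n\ln n$ write accesses to the array.

The adoption of Yaroslavskiy's dual-pivot Quicksort in Java 7 reopened the subject. Wild, Nebel and Neininger [2015] found that it needs only $1.9n\ln n$ comparisons, but $1.1n\ln n$ write accesses, and that it executes more Bytecode instructions. They conjectured that classic Quicksort is the more efficient of the two in models with constant instruction costs, so that the observed speedup must come from the hardware.

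Kushagra et al. [2014] pointed to the memory hierarchy. Nebel, Wild and Martínez [2016] captured its effect by counting *scanned elements*, the total distance that the index pointers travel. In this measure Yaroslavskiy's algorithm wins, with $1.6n\ln n$ against $2n\ln n$.

A search for the best Quicksort followed. Aumüller and Dietzfelbinger [2015] lowered the comparison count for two pivots to $1.8n\ln n$. Aumüller, Dietzfelbinger and Klaue [2016] and Wild [2016] analyzed families of methods with any number of pivots, and Martínez, Nebel and Wild [2019] did the same for selection. No member of these families is best in every measure, and their results on data movement do not apply to algorithms outside the family. It thus remained unclear which of the observed trade-offs are inherent in sorting.

Lower bounds on data movement have a long history of their own. Stoß [1973] showed that rearranging records on tapes takes $\Omega(n\log n)$ steps. Karp obtained a sharp bound for merge patterns [Knuth 1998, §5.4.4]. Floyd [1972] and Aggarwal and Vitter [1988] treated block transfers, and the trade-off between reading and writing blocks is known up to constant factors [Blelloch et al. 2015; Jacob and Sitchinava 2017].

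These results are too coarse to rank Quicksort variants. For example, with two blocks in memory, the counting argument for block transfers allows each element read to contribute two bits of progress. We will see that with two pointers, the truth is one bit.

In this paper, we determine the leading terms exactly. Suppose that a comparison costs $\gamma\ge0$, a scanned element $a>0$ and a write access $b\ge0$. Then the least possible cost of sorting with $h$ pointers is asymptotically $(\gamma+\kappa)\,n\lg n$, where $\kappa$ solves
$$2^{-a/\kappa}\bigl(1+(h-1)\,2^{-b/\kappa}\bigr)=1. \tag{1.1}$$

The equation has a simple reading. A scanned key either stays where it is, at cost $a$, or moves to one of the $h-1$ other pointers, at cost $a+b$. These choices must supply the $\lg n$ bits that describe its final position.

Neither direction follows from this reading alone. With $r$ registers, an algorithm has about $hr$ options per step, because it can delay and reorder keys. It can also magnify such local changes by moving its pointers at different speeds. The lower bound must show that all this is worthless. For the upper bound, every scanned key must take the optimal, biased decision, and almost none of these decisions may be redundant.

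We count operations on keys only. Bookkeeping is free, as in the external-memory lower bounds. Our results therefore do not decide the question of Bytecode counts, and we make no claim about running times.

Section 1.1 presents the new algorithm, and Section 2 fixes the model. Section 3 analyzes the algorithm and a simpler dual-pivot method. Section 4 proves the lower bound, Section 5 combines the two, and Section 6 compares the results with known Quicksort variants. Routine proofs are collected in the appendices.

### 1.1 Covering Quicksort

Our algorithm has three parameters: the number $h\ge2$ of pointers, a *write rate* $\sigma\in(0,1-1/h]$, and a large constant $T$. A *route* is a vector $e\in\mathbb Z_h^T$ with at most $\sigma T$ nonzero entries. Let $\mathcal B$ be the set of routes and $V=|\mathcal B|$. Let $K=2^k$ be the largest power of two not exceeding $V/T^4$. We fix a coloring $\chi:\mathbb Z_h^T\to\{1,\dots,K\}$ in which every ball $v+\mathcal B$ contains all colors about equally often (Lemma 3.2).

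> **Algorithm 1: Covering Quicksort**, on a subarray of $m$ keys.
>
> If $m\le M:=\lg^4n$, return. Otherwise:
>
> 1. Sort the first $\lceil m^{2/3}\rceil$ keys, copy $K-1$ equally spaced pivots from them to registers, and undo the sorting.
> 2. Scan the subarray and find the *class* in $\{1,\dots,K\}$ of each non-pivot key by binary search among the pivots.
> 3. Cut the subarray into $h^T$ *chunks* of length $V\ell$, where $\ell=\lfloor m/(h^TV)\rfloor$, and a remainder. Give the chunks distinct addresses $v\in\mathbb Z_h^T$, such that as many as possible lie inside the final segment of class $\chi(v)$.
> 4. In each chunk $v$, assign every route to exactly $\ell$ keys, such that as many keys as possible get a route $e$ with $\chi(v+e)$ equal to their class.
> 5. For $t=1,\dots,T$, move each key with route $e$ to the chunk whose address differs from that of its current chunk by $e_t$ in coordinate $t$.
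> 6. Move the pivots and the keys that are still misplaced to their final segments.
> 7. Recurse on the $K$ classes.
>
> After the recursion, finish the whole array using Fact 2.1.

Each round of line 5 works on $h$ chunks at a time, with one pointer per chunk. A key is scanned $T$ times, but it moves at most $\sigma T$ times. This suffices because the key need not reach a particular chunk: any chunk of the right color will do.

Some ingredients are known. Each color class of $\chi$ is a covering code, and random codes are known to approach the sphere-covering bound [Cohen et al. 1997]. Classifying all keys before moving them is the approach of Sanders and Winkel [2004]. Distributing keys in place along cycles is used in American flag sort [McIlroy et al. 1993] and by Aumüller et al. [2016].

## 2 Preliminaries

We write $\lg$ for the binary logarithm. For $0<\sigma\le1-1/h$, put
$$a_\sigma=\lg\frac1{1-\sigma},\qquad b_\sigma=\lg\frac{(h-1)(1-\sigma)}{\sigma}\ge0.$$
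Let $q_\sigma$ be the distribution on $\mathbb Z_h$ with
$$q_\sigma(0)=1-\sigma=2^{-a_\sigma},\qquad q_\sigma(\delta)=\frac{\sigma}{h-1}=2^{-a_\sigma-b_\sigma}\quad(\delta\ne0).$$
Its entropy is
$$H_h(\sigma)=a_\sigma+\sigma b_\sigma=\sigma\lg(h-1)-\sigma\lg\sigma-(1-\sigma)\lg(1-\sigma).$$
We set $H_h(0)=0$.

### 2.1 Input Model

The input is a uniformly random permutation of $n$ distinct keys. Where convenient, we take the keys to be independent and uniform on $[0,1]$, which gives the same distribution of ranks.

### 2.2 Machine Model

Memory is a row of $n^{O(1)}$ cells, each holding at most one key. The input stands in cells $1,\dots,n$, and the sorted output must be left there.

The machine has $r$ key registers and $h$ pointers. The pointers always occupy distinct cells, and they start and end outside $1,\dots,n$. Keys are indivisible. They can be compared and copied while they are in registers or in cells under pointers. All computation on other data is free and unrestricted.

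Each pointer has a direction. A *step* advances it by one cell in that direction. A *jump* puts it on any cell, with either direction. We count

- $C$, the comparisons;
- $S$, the steps, i.e., the scanned elements;
- $W$, the write accesses to cells;
- $J$, the jumps.

A *scanning algorithm* is one for which $h$ and $r$ do not depend on $n$ and $\mathbb E[J]=o(n)$.

Some limit on jumps is needed, since with $O(n)$ jumps every key can be sent straight to its place. With random access, even in-place sorting needs only $O(n)$ moves [Franceschini and Geffert 2005; Xu and Chick 2026]. The usual Quicksort and Mergesort variants become scanning algorithms if subproblems of polylogarithmic size are handled by Fact 2.1 below. This does not affect their leading terms.

### 2.3 Basic Properties of Scanning Algorithms

We use three subroutines. The first is due to Pratt [1972].

**Fact 2.1.** An array $A[1..m]$ is sorted by the following passes. For each $g=2^i3^j<m$ in decreasing order, compare $A[x]$ with $A[x+g]$ for $x=1,\dots,m-g$, and exchange them if they are out of order.

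This takes $O(\log^2m)$ passes with two pointers, and $O(1)$ jumps per pass. If the array consists of blocks of at most $M$ keys, and the blocks are already in order, then the passes with $g\ge M$ exchange nothing and can be omitted. The last phase of Algorithm 1 therefore costs $O(n(\log\log n)^2)$ in $C$, $S$ and $W$, and $o(n)$ jumps.

**Lemma 2.2 (Rotation).** Consider $h$ disjoint intervals of cells. Suppose each key in them has one of the intervals as its destination, and each interval is the destination of as many keys as it has cells. Then all keys can be brought to their destinations with $O(h)$ jumps, scanning each cell once and writing only the cells whose key changes its interval.

**Lemma 2.3 (Repair).** Let $m$ consecutive keys carry known labels from an ordered set of size at most $2K$. Suppose that $z$ cells hold a label other than the one they would hold after sorting by label. Then the keys can be sorted by label with two pointers, no comparisons, $O(m+z\lg 2K)$ steps and writes, and $O(K)$ jumps.

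Both lemmas are proved in Appendix A.

In our partitioning methods, the *label* of a key is its class, except that each pivot has a label of its own. Permuting the keys of one class among their cells changes neither the pivots nor the labeling. The net rearrangement made by a partitioning step depends on the labeling only. This gives the property that recurrences need.

**Property 2.4 (Randomness Preservation).** Given their sizes, the subproblems are independent, uniformly random permutations.

## 3 Average Case Analysis

### 3.1 The Recurrence

One lemma covers all cost measures.

**Lemma 3.1.** Let a Quicksort with Property 2.4 stop at subarrays of size at most $M$. Suppose that for all $m>M$, a partitioning step on $m$ keys has expected cost at most $\tau m$, and that its subproblem sizes $m_c$ satisfy $\mathbb E\sum_cm_c\lg(m/m_c)\ge\mu m$ with $\mu>0$. Then the expected total cost on $n$ keys is at most $(\tau/\mu)\,n\lg n$.

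*Proof.* We use induction on the size. For $m\le M$ the cost is zero. For $m>M$ it is at most
$$\tau m+\frac\tau\mu\,\mathbb E\sum_cm_c\lg m_c\le\tau m+\frac\tau\mu\,(m\lg m-\mu m).\qquad\square$$

### 3.2 The Coloring

Counting the routes with exactly $\lfloor\sigma T\rfloor$ nonzero entries and applying Stirling's formula gives
$$T\,H_h(\sigma)-O(\log T)\le k\le T\lg h. \tag{3.1}$$

**Lemma 3.2.** For large $T$, there is a coloring $\chi$ such that every ball $v+\mathcal B$ contains every color at least $(1-1/T)V/K$ times. Each color then occurs at least $(1-1/T)h^T/K$ times in $\mathbb Z_h^T$.

*Proof.* Color independently and uniformly. The number of occurrences of a given color in a given ball is binomial with mean $V/K\ge T^4$. By Chernoff's bound, it is too small with probability at most $e^{-T^2/2}$. There are at most $h^{2T}$ pairs of a ball and a color, so a suitable coloring exists.

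For the second claim, sum over all $h^T$ balls and note that each address lies in exactly $V$ of them. $\square$

### 3.3 Comparisons, Scanned Elements and Write Accesses

**Theorem 3.3.** Fix $h$, $\sigma$ and a large $T$. Covering Quicksort is a scanning algorithm with $h$ pointers. For large $n$, it satisfies $\mathbb E[C]\le(1+o(1))\,n\lg n$ and
$$\mathbb E[S]\le\Bigl(\frac1{H_h(\sigma)}+O\Bigl(\frac{\log T}T\Bigr)\Bigr)n\lg n,\qquad \mathbb E[W]\le\Bigl(\frac\sigma{H_h(\sigma)}+O\Bigl(\frac{\log T}T\Bigr)\Bigr)n\lg n.$$
The implied constants depend only on $h$ and $\sigma$.

*Proof.* Consider one partitioning step, with $T$ fixed and $m\to\infty$.

*Lines 1 and 2.* By Fact 2.1, line 1 costs $o(m)$ in $C$, $S$ and $W$. The sorting is undone by replaying its exchanges backwards. Line 2 takes at most $km$ comparisons and $m$ steps.

*Lines 3 and 4.* These lines are bookkeeping, but we must check how well they succeed. The $i$th pivot converges to $i/K$ in probability. By the law of large numbers, with probability $1-o(1)$ every chunk contains $(1+o(1))V\ell/K$ keys of every class. Assume that this event occurs.

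The final segment of each class then contains at least $(1-o(1))h^T/K-2$ whole chunks. This exceeds $(1-1/T)h^T/K$, because $h^T/K\ge T^4$. By Lemma 3.2, line 3 can therefore place all but a fraction $1/T$ of the chunks inside the segment of their color.

Likewise, each chunk has at least $(1-1/T)V\ell/K$ keys of class $c$, and at least that many of its route assignments lead to color $c$. So line 4 gives a suitable route to all but a fraction $1/T$ of the keys.

*Line 5.* Before each round, every chunk holds exactly $\ell$ keys with each route. This is true initially. It remains true because, in one round, all keys with a given route are translated by the same vector.

Lemma 2.2 thus applies to each set of $h$ chunks whose addresses agree outside coordinate $t$. The $T$ rounds take at most $Tm$ steps. A key is written once for each nonzero entry of its route, so there are at most $\sigma Tm$ writes. A key that started in chunk $v$ with route $e$ ends in chunk $v+e$.

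*Line 6.* A key is now in its final segment unless it had an unsuitable route, landed in a badly placed chunk, or is a pivot or part of the remainder. So at most $2m/T+o(m)$ keys are misplaced. By Lemma 2.3 and (3.1), the repair costs $O(m)$, with a constant independent of $T$. If the event assumed above fails, the repair still works and costs $O(km)$, which adds $o(m)$ in expectation.

In total, the step has expected costs at most
$$(k+o(1))m,\qquad (T+O(1))m,\qquad(\sigma T+O(1))m$$
in $C$, $S$ and $W$, and it makes $O(\log^2m)$ jumps. Each class has size $(1+o(1))m/K$ in probability, and $M\to\infty$, so Lemma 3.1 applies with $\mu=k-o(1)$. The three bounds follow from (3.1).

For jumps, we may take $\tau=O(\log^2M/M)$, which gives $\mathbb E[J]=o(n)$. Finally, $K+h$ registers suffice. $\square$

### 3.4 Two Random Pivots

Covering Quicksort needs many pivots. The extra writes of Yaroslavskiy's algorithm, however, can already be avoided with two.

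**Proposition 3.4.** There is a dual-pivot Quicksort with three pointers that takes the two outermost keys as pivots, is a scanning algorithm, and satisfies
$$\mathbb E[C]\le(1.8+o(1))\,n\ln n,\qquad\mathbb E[S]\le(1.2+o(1))\,n\ln n,\qquad\mathbb E[W]\le(0.6+o(1))\,n\ln n.$$

All three coefficients are smaller than those of classic Quicksort, which are $2$, $2$ and $\frac23$. The idea is to estimate the class sizes from a sample and to start one pointer in each estimated segment. The proof is in Appendix B.

## 4 The Lower Bound

Fix a run of an algorithm. Although keys may be copied, each key has a well-defined *location* at all times: start from its output cell and follow the copy operations backwards. From now on, we ignore all other copies.

A key is *active* while its location is a register or a cell under a pointer. At most $g:=r+h$ keys are active at a time.

A *passage* is a maximal period during which a key is active. It begins when some pointer $i$ arrives at the key's cell and *picks it up*. It ends when some pointer $j$ leaves the key's cell and *drops* it. The *offset* of the passage is $\delta=j-i\in\mathbb Z_h$.

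**Fact 4.1.** There are at most $S+J$ passages, and at most $W$ of them have nonzero offset.

Indeed, each step or jump picks up at most one key. A key that is not written during a passage stays in its cell, and it is dropped by the pointer that picked it up.

For a distribution $q$ on $\mathbb Z_h$ with positive entries, define
$$I_q=\sum_{\text{passages}}\lg\frac1{q(\delta)}.$$
The following theorem says that the offsets alone must carry the information needed to sort.

**Theorem 4.2.** Fix $h$, $r$, $q$, constants $A,\varepsilon>0$, and a sequence $\eta=\eta_n\to0$. For large $n$, at most $2^{(1-\varepsilon/2)n\lg n}$ permutations can be sorted by a run with
$$S\le A\,n\lg n,\qquad J\le\eta n,\qquad I_q\le(1-\varepsilon)\,n\lg n.$$

The theorem concerns data movement only, so it holds even if the algorithm knows the permutation in advance. Like Aggarwal and Vitter [1988], we prove it by describing the input backwards from the output. The new point is that keys with the same sequence of offsets travel in few bundles, whatever the registers do.

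### 4.1 Epochs, Tiles and Strips

We may assume $\eta\ge1/\lg n$. Put $\Lambda=\lceil(\lg n)/\eta\rceil$ and $\Lambda'=\Lambda+g$. Cut the run into *epochs*, ending an epoch at every jump and after every $\Lambda$th step. The number $Z$ of epochs is at most $S/\Lambda+J+1$. Hence, for large $n$,
$$Z=o(n),\qquad Z\Lambda'\le(A+2)\,n\lg n. \tag{4.1}$$

A *tile* is a pair of an epoch and a pointer. Its cells are those that the pointer occupies during the epoch. They form an interval, which the pointer traverses in one direction. There are $hZ$ tiles.

The *successor* of a tile at one of its cells is the next tile to occupy that cell, if there is one. A *strip* is a maximal interval of cells of a tile on which the successor is the same, or on which there is none.

**Lemma 4.3.** There are at most $3hZ$ strips.

*Proof.* We first show that two tiles occupy all their common cells in the same temporal order. This is clear if they belong to different epochs. Within an epoch, one of the two pointers stays to the left of the other. If the left one is first on some common cell, then both move left. If the right one is first on some common cell, then both move right. These cases exclude each other.

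Now let a tile $X$ have a strip boundary between cells $x$ and $x+1$. Suppose that each of its successors at these cells, as far as they exist, contains both cells. By the previous paragraph, they would then be the same tile, or both would be missing. Either way there would be no boundary.

So either $x$ is the right end of the successor at $x$, or $x+1$ is the left end of the successor at $x+1$. That end determines the boundary, since $X$ is the previous tile to occupy the end cell. There are therefore at most $2hZ$ strip boundaries, and at most $3hZ$ strips. $\square$

### 4.2 The Bundle Lemma

Let $d\ge2$ be a constant, to be chosen later, and put $L=gd^2$.

Cut all passages at the epoch boundaries, and call the pieces *legs*. An epoch contains at most $\Lambda'$ legs. Between two consecutive legs, a key either stays active across an epoch boundary, or rests in a cell until the successor of the dropping tile picks it up.

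A leg is *regular* if it begins with a step and ends with a step at most $L$ steps later. A regular leg is a whole passage, so it has an offset. There are at most $S$ regular legs. At most $2gZ$ legs begin or end with an epoch. As at most $g$ keys are active at a time, at most $gS/L=S/d^2$ legs last too long.

Split the legs of each key into groups of $d$ consecutive legs and a shorter remainder. A group of $d$ regular legs is a *candidate*. Its *type* $\omega\in\mathbb Z_h^d$ is its sequence of offsets.

**Lemma 4.4 (Bundle Lemma).** Put $D=3dhZ$. After discarding at most $h^dDL$ candidates, the candidates of each type can be divided into at most $D$ bundles, such that all members of a bundle pass through the same sequence of tiles.

*Proof.* We follow all candidates simultaneously, leg by leg. For each sequence $\omega$ of offsets seen so far, we maintain a division of the surviving candidates with that prefix into bundles, subject to two invariants:

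1. The members of a bundle have so far passed through the same tiles.
2. Bundles with the same prefix that are currently in the same tile are *separated*: their current cells lie in disjoint intervals.

Initially the prefix is empty, and we group the candidates by the tile that picks them up for their first leg. This gives at most $hZ$ bundles.

*Following a leg.* From each bundle, discard the $L$ members that are picked up last, or all members if there are fewer. Split the rest according to the offset $\delta$ of this leg. A bundle in the tile of pointer $i$ thereby moves to the tile of pointer $i+\delta$ in the same epoch. The prefix $\omega\delta$ has no more bundles than $\omega$ had.

Two bundles with prefix $\omega\delta$ that are dropped by the same tile were picked up by the same tile. They stem from separated bundles, so one of them, say $X$, was picked up entirely before the other, $Y$. The $L$ members discarded along with $X$ were picked up by $L$ distinct steps in between.

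Since the legs are regular, every member of $X$ is dropped before any member of $Y$ is picked up. The dropping pointer moves in one direction, so $X$ and $Y$ are separated again.

*Following a rest.* Split each bundle according to the strip in which its members were dropped. For a fixed prefix, a tile with $p$ separated bundles and $p'$ strips produces at most $p+p'$ pieces. By Lemma 4.3, the number of bundles for this prefix grows by at most $3hZ$.

Each piece is picked up by a single tile, from the cells where it was dropped. Pieces from the same strip are still separated. Different strips with the same successor have no cell in common, so pieces from different strips are separated as well.

There are $d-1$ rests, so no prefix ever has more than $D$ bundles. For the $t$th leg, we discard at most $h^{t-1}DL$ candidates. Summing over $t\le d$ completes the proof. $\square$

Call the surviving candidates *trips*. There are at most $S/d$ of them. The number of legs outside trips is at most
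$$dn+d\Bigl(2gZ+\frac S{d^2}\Bigr)+d\,h^dDL=\frac Sd+O(n). \tag{4.2}$$
Here and in the next subsection, constants in $O(\cdot)$ may depend on $d$.

### 4.3 Describing the Input

*Proof of Theorem 4.2.* Delete the $d-2$ inner legs of every trip. To each remaining leg, attach a *link* that points back to the previous remaining leg of its key:

- The last leg of a trip gets a *long link*. It consists of the type of the trip and the epochs of its first and last legs.
- Every other leg gets a *short link*. It consists of the epoch of the preceding leg and the leg's own epoch. For the first leg of a key, the former is replaced by a start symbol.

By Lemma 4.4, there are at most $D$ distinct long links of each type. A short link comes from a strip, from two consecutive epochs, or from a start symbol. So there are at most $3hZ+2Z\le4hZ$ distinct short links. By (4.2), at most $2S/d+O(n)$ legs carry short links. Let $F(e)$ be the number of legs that carry link $e$.

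We now write down one word for each epoch. Go through the keys in output order, and through the remaining legs of each key from last to first. Append the link of each leg to the word of that leg's epoch.

The input can be recovered from the following data:

1. the end cells of all tiles;
2. the list of distinct links, with their multiplicities $F(e)$;
3. the words of all epochs;
4. for each key that is ever active, which of the at most $\Lambda+h$ cells of its first epoch it started in.

To see this, treat the output cells from left to right. If no tile contains the cell, its key has never moved. Otherwise the key's last leg lies in the last epoch with a tile containing the cell. The next unread link in that epoch's word names the epoch of the previous remaining leg. We continue in this way until the start symbol appears, and item 4 then gives the input cell.

Items 1 and 2 have $O(Z)$ entries of $O(\log n)$ bits each, which is $o(n\log n)$ bits by (4.1). Item 4 takes $O(n\log\log n)$ bits.

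Given item 2, the number of possible words for an epoch is a multinomial coefficient. Each word has length at most $\Lambda'$, so item 3 has at most $2^B$ possibilities, where
$$B=\sum_eF(e)\lg\frac{\Lambda'}{F(e)}.$$
Since $F\lg(x/F)\le x$ for all $F,x>0$, we have for every $\theta>0$
$$F\lg\frac{\Lambda'}F\le F\lg\frac1\theta+\theta\Lambda'. \tag{4.3}$$

For short links, we use (4.3) with $\theta=1/d$. Their contribution to $B$ is at most
$$\frac{2S\lg d}d+\frac{4hZ\Lambda'}d+O(n).$$

For long links of type $\omega$, we use $\theta=q(\omega)/d^2$, where $q(\omega)=\prod_tq(\omega_t)$. The sum of $\lg(1/q(\omega))$ over all trips is at most $I_q$, and $\sum_\omega q(\omega)=1$. So their contribution is at most
$$I_q+\frac{2S\lg d}d+\sum_\omega D\,\frac{q(\omega)\Lambda'}{d^2}=I_q+\frac{2S\lg d}d+\frac{3hZ\Lambda'}d.$$

Together with (4.1), this yields
$$B\le I_q+\frac{4A\lg d+7h(A+2)}d\,n\lg n+O(n).$$
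Choose $d$ so that the fraction is at most $\varepsilon/4$. The number of descriptions is then at most $2^{(1-3\varepsilon/4+o(1))n\lg n}$, which proves the theorem. $\square$

### 4.4 Scanned Elements and Write Accesses

**Corollary 4.5.** For every $\sigma\in(0,1-1/h]$, every scanning algorithm with $h$ pointers satisfies
$$a_\sigma\,\mathbb E[S]+b_\sigma\,\mathbb E[W]\ge(1-o(1))\,n\lg n.$$

*Proof.* By Markov's inequality, there is a sequence $\eta\to0$ such that $J\le\eta n$ with probability $1-o(1)$. Fact 4.1 gives $I_{q_\sigma}\le a_\sigma(S+J)+b_\sigma W$.

For large $n$, a run with $J\le\eta n$ and $a_\sigma S+b_\sigma W\le(1-2\varepsilon)n\lg n$ thus meets the conditions of Theorem 4.2 with $A=1/a_\sigma$. Only $o(n!)$ inputs admit such a run, and $\varepsilon>0$ was arbitrary. $\square$

Theorem 4.2 also covers methods that copy keys from reading pointers to separate writing pointers, such as Mergesort. It extends the bound known for merge patterns to all methods of this kind.

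**Corollary 4.6.** Let $h\ge3$. Suppose a scanning algorithm has $\mathbb E[S]=O(n\log n)$ and, in expectation, $o(n\log n)$ passages with offset $0$. Then $\mathbb E[W]\ge(1-o(1))\,n\log_{h-1}n$.

*Proof.* Take $q(0)=\varepsilon$ and $q(\delta)=(1-\varepsilon)/(h-1)$ for $\delta\ne0$. For large $A$, the following hold with probability at least $1-\varepsilon$:
$$S\le A\,n\lg n,\qquad J=o(n),\qquad I_q\le W\lg\frac{h-1}{1-\varepsilon}+o(n\log n).$$
Apply Theorem 4.2 and let $\varepsilon\to0$. $\square$

## 5 The Optimal Trade-Off

Call a triple $(c,s,w)$ of nonnegative numbers *attainable with $h$ pointers* if, for every $\varepsilon>0$, some scanning algorithm with $h$ pointers satisfies
$$\mathbb E[C]\le(c+\varepsilon)\,n\lg n,\qquad\mathbb E[S]\le(s+\varepsilon)\,n\lg n,\qquad\mathbb E[W]\le(w+\varepsilon)\,n\lg n$$
for all large $n$.

**Theorem 5.1.** Let $h\ge2$. The triple $(c,s,w)$ is attainable with $h$ pointers if and only if $c\ge1$, $s>0$ and
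$$s\,H_h\bigl(\min\{w/s,\,1-1/h\}\bigr)\ge1.$$
Every attainable triple is attained by Covering Quicksort.

*Proof.* Suppose the conditions hold, and put $\sigma=\min\{w/s,1-1/h\}$. Then $\sigma>0$, $s\ge1/H_h(\sigma)$ and $w\ge\sigma s\ge\sigma/H_h(\sigma)$. Theorem 3.3 with large $T$ gives the required algorithms.

Conversely, let the triple be attainable. The information-theoretic bound $\mathbb E[C]\ge\lg n!$ gives $c\ge1$. Corollary 4.5 gives $a_\sigma s+b_\sigma w\ge1$ for all $\sigma\in(0,1-1/h]$.

For $\sigma=1-1/h$, this reads $s\lg h\ge1$. It shows $s>0$ and settles the case $w/s\ge1-1/h$. Letting $\sigma\to0$ excludes $w=0$. In the remaining case, take $\sigma=w/s$ to obtain $sH_h(\sigma)=a_\sigma s+b_\sigma w\ge1$. $\square$

### 5.1 Optimal Choice for $\sigma$

**Corollary 5.2.** Let $\gamma\ge0$, $a>0$ and $b\ge0$. The minimum of $\gamma c+as+bw$ over all attainable triples is $\gamma+\kappa$, where $\kappa$ is the unique positive solution of (1.1). It is reached with the write rate $\sigma^*=1-2^{-a/\kappa}$.

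*Proof.* The left side of (1.1) increases from $0$ to $h$ as $\kappa$ ranges over $(0,\infty)$, so $\kappa$ is unique. Equation (1.1) says that $a=\kappa a_{\sigma^*}$ and $b=\kappa b_{\sigma^*}$. Corollary 4.5 therefore gives $as+bw\ge\kappa$. Equality holds for $s=1/H_h(\sigma^*)$ and $w=\sigma^*s$. $\square$

For example, the minimum of $S+W$ is asymptotically $n\log_\varphi n$ with two pointers, where $\varphi$ is the golden ratio. With three pointers, it is $n\lg n$.

**Remark.** If classic Quicksort always picks the exact $p$-quantile, with $p\le\frac12$, then $s=1/H_2(p)$ and $w=2p(1-p)s$. For $p<\frac12$ we have $p<2p(1-p)<\frac12$, hence $sH_2(w/s)>1$. So skewed pivots never reach the boundary of the attainable region.

For $p=\frac12$, classic Quicksort reaches the boundary at $\sigma=\frac12$. But $b>0$ implies $\sigma^*<\frac12$, and Gibbs' inequality gives $a+b\sigma>\kappa H_2(\sigma)$ for every $\sigma\ne\sigma^*$. Thus even exact medians are suboptimal once writes have positive cost.

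## 6 Conclusion

We have determined which leading terms are possible for the three cost measures used to compare Quicksort variants. Table 1 sets the optima beside known algorithms.

| Algorithm | Pointers | $C$ | $S$ | $W$ | $S+W$ |
|---|---|---|---|---|---|
| Classic Quicksort | 2 | 2 | 2 | 0.667 | 2.667 |
| Classic Quicksort, exact medians | 2 | 1.443 | 1.443 | 0.721 | 2.164 |
| **Optimum for $S+W$** | 2 | 1.443 | 1.504 | 0.574 | **2.078** |
| Yaroslavskiy's Quicksort | 3 | 1.9 | 1.6 | 1.1 | 2.7 |
| Two random pivots (Proposition 3.4) | 3 | 1.8 | 1.2 | 0.6 | 1.8 |
| **Optimum for $S$** | 3 | 1.443 | **0.910** | 0.607 | 1.517 |
| **Optimum for $S+W$** | 3 | 1.443 | 0.962 | 0.481 | **1.443** |

*Table 1: Coefficients of $n\ln n$ in the expected costs. The entries for Yaroslavskiy's algorithm are from Wild et al. [2015] and Nebel et al. [2016].*

The conflict between comparisons and writes in Yaroslavskiy's algorithm turns out to be avoidable. The only inherent conflict is between scanning and writing, and the entropy function describes it exactly.

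The results also bear on the conjecture of Wild, Nebel and Neininger. If constant costs are charged for comparing, scanning and writing keys, multi-pivot partitioning beats classic Quicksort without any help from caches or pipelines. Yaroslavskiy's particular method does not realize this potential, as its value for $S+W$ shows.

Two limitations remain. Our algorithms keep auxiliary data whose handling is not charged, and it is open how much of the gain survives a full instruction count. Moreover, Covering Quicksort approaches the optimum slowly, with a relative gap of $O(\log\log K/\log K)$ for $K-1$ pivots. We expect that some gap is unavoidable.

**Conjecture 6.1.** If writes have positive cost, no Quicksort with a bounded number of pivots per step, and no reuse of information across steps, attains the minimum in Corollary 5.2.

## Appendix A: Proofs of the Basic Lemmas

*Proof of Lemma 2.2.* Start one pointer at the left end of each interval. Call a cell *finished* once it has been dealt with. We maintain that each interval has as many unfinished cells as there are keys in unfinished cells destined for it.

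From each pointer on an unfinished cell, draw an arrow to the pointer of its key's destination. By the invariant, that pointer is also on an unfinished cell. So the arrows contain a cycle, possibly a loop.

Rotate the keys along this cycle, which needs no write in the case of a loop. Declare the cells involved finished, and advance their pointers unless they are at the end of their intervals. This preserves the invariant and has the stated costs. $\square$

*Proof of Lemma 2.3.* A *swap pass* takes two disjoint intervals with equally many marked cells, and exchanges the keys in their $i$th marked cells for all $i$. It needs two pointers, $O(1)$ jumps and one scan of both intervals. It is its own inverse.

Number the cells $1,\dots,m$, and let $X$ be the set of the $z$ cells with wrong labels. One swap pass exchanges $X\setminus[1,z]$ with $[1,z]\setminus X$. The first $z$ cells then correspond bijectively to $X$. Let $u$ be the word of labels they now hold, and let $u'$ be the word of labels required in the corresponding cells of $X$. The two words have the same letters with the same multiplicities.

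Any such word can be sorted by repeatedly halving the set of labels. This takes $O(K)$ swap passes, arranged in at most $\lceil\lg2K\rceil$ levels of total length at most $z$ each. Sort $u$ in this way. Then apply, in reverse order, the passes that would sort $u'$. This turns $u$ into $u'$. Repeating the first swap pass completes the repair. $\square$

## Appendix B: Proof of Proposition 3.4

Take the keys to be independent and uniform. The two pivots cut $[0,1]$ into spacings $D=(D_1,D_2,D_3)$, which are uniformly distributed on the simplex. Given $D$, the classes of the other keys are independent with these probabilities.

*The partitioning step.* On $m>M$ keys, first classify the leftmost $\lceil m^{2/3}\rceil$ non-pivot keys. Let $\hat D_i$ be the relative frequencies of their classes, so that $\mathbb E[\,|\hat D_i-D_i|\mid D]\le m^{-1/3}$. Divide the remaining cells into three consecutive segments of lengths $m_i=\hat D_im+O(m^{2/3})$, and start one pointer in each.

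Classify each key when a pointer reaches it. Compare it with the smaller pivot first if $\hat D_1>\hat D_3$, and with the larger pivot first otherwise. This is the sampling rule of Aumüller and Dietzfelbinger [2015].

Rotate keys as in the proof of Lemma 2.2, with segment $i$ as the destination of class $i$, until one segment is finished. Then scan and classify the remaining keys. Finally, move all misplaced keys to their final segments directly, with $O(1)$ jumps and writes each.

*Few keys are misplaced.* Given $D$ and the sample, the keys reached by the pointers have independent classes. Let $N_i(t)$ count class $i$ among the first $t$ of them, and put
$$Y=\max_{i,t}|N_i(t)-D_it|+\max_i|m_i-D_im|.$$
By Doob's inequality and the bound on $\hat D$, we have $\mathbb E[Y\mid D]=O(m^{2/3})$.

Suppose that the rotations stop after $t$ keys have been reached, because segment $i$ is finished. Then $N_i(t)\ge m_i$, so $m-t\le Y/D_i$. Since $\min_iD_i$ has a bounded density,
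$$\mathbb E[m-t]\le\mathbb E\min\Bigl\{m,\ \frac{O(m^{2/3})}{\min_iD_i}\Bigr\}=O(m^{2/3}\log m).$$
The true segment boundaries differ from the estimated ones by $O(m^{2/3})$ in expectation. So the expected number of misplaced keys is $O(m^{2/3}\log m)$.

*Costs.* The step scans $m+o(m)$ elements. Up to $o(m)$, the expected numbers of comparisons and writes are
$$m\,\mathbb E\bigl[2-\max\{D_1,D_3\}\bigr]=\tfrac32m\qquad\text{and}\qquad m\,\mathbb E\sum_iD_i(1-D_i)=\tfrac12m.$$
We have $\mathbb E\sum_iD_i\ln(1/D_i)=\frac56$, so Lemma 3.1 applies with $\mu=(\frac56-o(1))\lg e$. It gives the coefficients $1.8$, $1.2$ and $0.6$.

For jumps, we may take $\tau=O(M^{-1/3}\log M)$, which gives $\mathbb E[J]=o(n)$ since $M=\lg^4n$. Fact 2.1 finishes the sort. $\square$

## References

- A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. *Commun. ACM* 31(9), 1988.
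- M. Aumüller and M. Dietzfelbinger. Optimal partitioning for dual-pivot Quicksort. *ACM Trans. Algorithms* 12(2), 2015.
- M. Aumüller, M. Dietzfelbinger and P. Klaue. How good is multi-pivot Quicksort? *ACM Trans. Algorithms* 13(1), 2016.
- G. E. Blelloch, J. T. Fineman, P. B. Gibbons, Y. Gu and J. Shun. Sorting with asymmetric read and write costs. *SPAA*, 2015.
- G. Cohen, I. Honkala, S. Litsyn and A. Lobstein. *Covering Codes*. North-Holland, 1997.
- R. W. Floyd. Permuting information in idealized two-level storage. In *Complexity of Computer Computations*, Plenum, 1972.
- G. Franceschini and V. Geffert. An in-place sorting with $O(n\log n)$ comparisons and $O(n)$ moves. *J. ACM* 52(4), 2005.
- C. A. R. Hoare. Quicksort. *Computer Journal* 5(1), 1962.
- R. Jacob and N. Sitchinava. Lower bounds in the asymmetric external memory model. *SPAA*, 2017.
- D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching*. 2nd ed., Addison-Wesley, 1998.
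- S. Kushagra, A. López-Ortiz, A. Qiao and J. I. Munro. Multi-pivot Quicksort: theory and experiments. *ALENEX*, 2014.
- C. Martínez, M. Nebel and S. Wild. Sesquickselect: one and a half pivots for cache-efficient selection. *ANALCO*, 2019. arXiv:1810.12322.
- P. M. McIlroy, K. Bostic and M. D. McIlroy. Engineering radix sort. *Computing Systems* 6(1), 1993.
- M. E. Nebel, S. Wild and C. Martínez. Analysis of pivot sampling in dual-pivot Quicksort. *Algorithmica* 75(4), 2016.
- V. R. Pratt. *Shellsort and Sorting Networks*. PhD thesis, Stanford University, 1972.
- P. Sanders and S. Winkel. Super scalar sample sort. *ESA*, 2004.
- R. Sedgewick. The analysis of Quicksort programs. *Acta Informatica* 7, 1977.
- H.-J. Stoß. Rangierkomplexität von Permutationen. *Acta Informatica* 2, 1973.
- S. Wild. *Dual-Pivot Quicksort and Beyond*. PhD thesis, TU Kaiserslautern, 2016.
- S. Wild, M. E. Nebel and R. Neininger. Average case and distributional analysis of dual-pivot Quicksort. *ACM Trans. Algorithms* 11(3), 2015.
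- A. Z. Xu and S. J. Chick. Near-optimal in-place sorting. arXiv:2607.27040, 2026.
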